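# Approach to equilibrium for the stochastic NLS by duplicate variables

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lebowitz, Mounaix and Wang proved that the truncated stochastic nonlinear Schrödinger equation, confined to a Hamiltonian ball, relaxes to its Gibbs measure at an exponential rate *uniform* in the truncation $N$. We give a short proof of this theorem, with prefactor $1$ and an explicit rate. The spectral gap is obtained by calculus alone. Conditioning two independent samples on their midpoint halves the temperature, and at zero temperature the required inequality reduces to Taylor's formula. In the defocusing case the proof covers every dimension and every even power.

**Table of Contents**

1. Introduction
2. The truncated Fokker-Planck operator and the Theorem
3. Sobolev embedding and the Hamiltonian ball
4. Duplicate variables and spectral gap
5. Exponential relaxation

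## 1. Introduction

The nonlinear Schrödinger equation for a complex field $u$ on the torus $\mathbb T^d=[0,2\pi]^d$ is generated by the Hamiltonian
$$H(u)=\|u\|_{H^1}^2+\frac{2\lambda}{p}\int_{\mathbb T^d}|u|^p\,dx,\qquad \|u\|_{H^1}^2=\int_{\mathbb T^d}\big(|\nabla u|^2+|u|^2\big)\,dx,\tag{1.1}$$
with $p\in2\mathbb N$. It is called defocusing for $\lambda>0$ and focusing for $\lambda<0$. In the focusing case the nonlinear term can dominate, and a Gibbs measure requires a restriction on the size of the field, cf. [LRS].

Coupling the field to a heat bath adds friction and noise to the equation, cf. [MCL]. Lebowitz, Mounaix and Wang [LMW] keep the Fourier modes $|n|\le N$ and reflect the resulting diffusion at an energy surface. They show that it approaches equilibrium at a rate independent of $N$. Their proof identifies the Fokker-Planck operator with a non self-adjoint Witten Laplacian and passes to $1$-forms to locate its spectrum. It then bounds the resolvent and recovers the semigroup by a contour integral.

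Later work on the untruncated one-dimensional equation [CFL, CFLW] separates the generator into a Hamiltonian vector field and a Dirichlet form. In [CFLW] the gap of that form is deduced from convexity through the theorems of Bakry-Émery [BE] and Caffarelli [C] and their extensions. We borrow this separation. It reduces the theorem to a dimension-free Poincaré inequality for uniformly convex potentials, a special case of the Brascamp-Lieb inequality [BL2]. That inequality carries the real difficulty, so we prove it rather than quote it.

The new point of this paper is its proof, in sect. 4. The usual proof solves an auxiliary elliptic or parabolic equation and applies Bochner's identity to the solution, cf. [BE, CLR]. Other proofs go through optimal transport [C], the Prékopa-Leindler inequality [BoL], or an induction on the dimension for a stronger, matrix-weighted statement [BL2]. Here a linear change of variables, Taylor's formula and integration by parts suffice. As a result, the proof of the theorem uses no eigenfunctions, elliptic regularity, differential forms or resolvent estimates.

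Sum and difference variables are an old device. They appear in correlation inequalities [G, Le] and in the identification of Gaussian extremizers [Li, GN, NT]. The closest use is the rotation trick of [BL1, CLR], which sharpens the variance inequality for even functions. We have not found in the literature the iteration to zero temperature by which they prove the inequality itself.

## 2. The truncated Fokker-Planck operator and the Theorem

Let $u=\sum_{|n|\le N}a_ne^{-in\cdot x}$ and $\Phi(a)=H(u)$. Taking real and imaginary parts, we view $a=\{a_n\}$ as a point of $\mathbb R^D$, where $D$ is twice the number of modes. From now on $\nabla$, $\Delta$, the Hessian $\Phi''$ and the dot product refer to $\mathbb R^D$.

Fix $B>0$ and set
$$\kappa=(2\pi)^d,\qquad E=\kappa B.$$
The *Hamiltonian ball* $\mathbb H_0$ is the connected component of $\{|\Phi|<E\}$ containing the origin. In sect. 3 we check that, under our hypotheses, it is bounded and has a smooth boundary. Let $\eta$ be the outer normal.

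Multiplication by $-i$ is an antisymmetric matrix $J$ on $\mathbb R^D$. Hence the Hamiltonian vector field $h_\Phi=2J\nabla\Phi$ satisfies
$$\operatorname{div}h_\Phi=0,\qquad h_\Phi\cdot\nabla\Phi=0.\tag{2.1}$$
With friction $\nu>0$ and reciprocal temperature $2$, the truncated Langevin equation is
$$da=(h_\Phi-2\nu\nabla\Phi)\,dt+\sqrt{2\nu}\,dW,$$
where $W$ is a standard Brownian motion in $\mathbb R^D$. If $e^{-\Phi}P$ is the probability density of $a$, then $\partial_tP+L_NP=0$, where
$$L_N=\nu\big(-\Delta+|\nabla\Phi|^2-\Delta\Phi\big)+h_\Phi\cdot\nabla.\tag{2.2}$$
The Neumann condition of zero flux through the energy surface is
$$\eta\cdot(-\nu\nabla\Phi-\nu\nabla+h_\Phi)P\,\big|_{\partial\mathbb H_0}=0.\tag{2.3}$$
These are the operator and boundary condition of [LMW], written in real coordinates. Conventions for complex derivatives and for the unit of time affect only the constants in front of the two terms of (2.2). They are immaterial, since $\nu$ is arbitrary and the proof allows any real multiple of $h_\Phi$.

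Let $\psi_N=C_Ne^{-\Phi}$ be normalized in $L^2(\mathbb H_0)$, and let $d\mu=\psi_N^2\,da$ be the truncated Gibbs measure on $\mathbb H_0$. The map $f\mapsto P=\psi_Nf$ is unitary from $L^2(\mu)$ to $L^2(\mathbb H_0)$. Since $\eta$ is parallel to $\nabla\Phi$, (2.1) shows that it turns (2.2, 2.3) into
$$\mathcal Lf=-\nu(\Delta f-2\nabla\Phi\cdot\nabla f)+h_\Phi\cdot\nabla f,\qquad \eta\cdot\nabla f\,\big|_{\partial\mathbb H_0}=0.$$
By Green's formula, the weak form of this Neumann problem is
$$(\mathcal Lf,g)_{L^2(\mu)}=q(f,g):=\int\big[\nu\nabla f\cdot\nabla\bar g+(h_\Phi\cdot\nabla f)\,\bar g\big]\,d\mu\quad\text{for all }g\in W^{1,2}(\mathbb H_0).\tag{2.4}$$

As usual, the domain of $\mathcal L$ consists of those $f\in W^{1,2}(\mathbb H_0)$ for which (2.4) defines an element $\mathcal Lf$ of $L^2(\mu)$. For fixed $N$ the field $h_\Phi$ is bounded on $\mathbb H_0$, so $q$ is a densely defined closed sectorial form. Every such form defines a strongly continuous semigroup $e^{-t\mathcal L}$ [K, Theorems VI.2.1 and IX.1.24]. This gives the meaning of $e^{-tL_N}$.

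Let $\Pi_0$ be the orthogonal projection onto $\psi_N$. We prove the following form of the results of [LMW].

**Theorem.** *Suppose that $d\le2$ and $p\in2\mathbb N$, or $d=3$ and $p\in\{4,6\}$, or $d=p=4$. For each $B>0$ there is $\lambda_0=\lambda_0(d,p,B)>0$ such that, for $|\lambda|\le\lambda_0$, all $\nu>0$ and all $N$,*
$$\big\|e^{-tL_N}-\Pi_0\big\|_{L^2(\mathbb H_0)\to L^2(\mathbb H_0)}\le e^{-2\nu(2\pi)^dt},\qquad t\ge0.\tag{2.5}$$
*In particular, the kernel of $L_N$ is spanned by the ground state $\psi_N$.*

**Corollary.** *For $\lambda\ge0$ the same conclusions hold without any smallness condition, for all $d\ge1$, $p\in2\mathbb N$ and $B>0$.*

Besides the existence of the semigroup, we use two textbook facts. The first is that restrictions of $C_c^\infty(\mathbb R^D)$ functions are dense in $W^{1,2}(\Omega)$ when $\Omega$ is a bounded smooth domain. The second is the Sobolev inequality
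$$\|u\|_{L^p(\mathbb T^d)}\le S\|u\|_{H^1},\qquad S=S(d,p),\tag{2.6}$$
for the pairs $(d,p)$ in the Theorem.

## 3. Sobolev embedding and the Hamiltonian ball

The Hessian estimate below follows the computation in [LMW, sect. 3]. Only a lower bound is needed. For the Theorem we choose
$$\lambda_0=\big[2(p-1)S^p(4E)^{p/2-1}\big]^{-1}.$$

**Proposition.** *Under the hypotheses of the Theorem or of the Corollary, $\mathbb H_0$ is bounded and convex, and $\Phi''\ge\kappa\mathbb I$ on its closure. On $\partial\mathbb H_0$ we have $\Phi=E$ and $\nabla\Phi\ne0$. Thus the boundary is smooth and $h_\Phi$ is tangent to it.*

*Proof.* Let $K$ be the ellipsoid $\{\|u\|_{H^1}^2\le4E\}$. Let $v$ be the trigonometric polynomial with coefficients $b\in\mathbb R^D$. Pointwise,
$$0\le\frac{d^2}{ds^2}\Big|_{s=0}|u+sv|^p\le p(p-1)|u|^{p-2}|v|^2.$$
For $\lambda\ge0$ this gives $b\cdot\Phi''(a)b\ge2\|v\|_{H^1}^2$. For $-\lambda_0\le\lambda<0$, Hölder's inequality and (2.6) give
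$$b\cdot\Phi''(a)b\ge\big(2-2|\lambda|(p-1)S^p\|u\|_{H^1}^{p-2}\big)\|v\|_{H^1}^2.$$
In both cases,
$$b\cdot\Phi''(a)b\ge\|v\|_{H^1}^2\ge\kappa|b|^2,\qquad a\in K.\tag{3.1}$$
Since $\Phi$ and $\nabla\Phi$ vanish at $0$, integration along rays yields
$$a\cdot\nabla\Phi(a)\ge\|u\|_{H^1}^2,\qquad \Phi(a)\ge\tfrac12\|u\|_{H^1}^2,\qquad a\in K.\tag{3.2}$$
So $\Phi\ge0$ on $K$ and $\Phi\ge2E$ on $\partial K$. The connected set $\mathbb H_0$ therefore cannot leave $K$, and it equals the convex set $K\cap\{\Phi<E\}$. On its boundary $\Phi=E$, and $\nabla\Phi\ne0$ by (3.2). Tangency follows from (2.1). $\square$

## 4. Duplicate variables and spectral gap

In this section $x$ denotes a point of $\mathbb R^D$. Given a potential $V$ and $\beta>0$, we write $\langle\,\cdot\,\rangle$ and $\operatorname{Var}$ for the mean and variance under the probability density proportional to $e^{-\beta V}$.

**Lemma 1.** *Let $V$ and $f$ be smooth real functions on $\mathbb R^D$ such that, for some $M<\infty$,*
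$$V''\ge\mathbb I,\qquad |V'''|,\ |\nabla f|,\ |f''|\le M\quad\text{everywhere}.\tag{4.1}$$
*Then for every $\beta>0$,*
$$\delta_\beta(V,f):=\beta\operatorname{Var}f-\langle|\nabla f|^2\rangle\le0.$$

*Proof.* All integrals below converge, since $e^{-\beta V}$ has Gaussian decay and the other factors grow at most polynomially. Fix $D$ and $M$. Let $\sigma(\beta)$ be the supremum of $\delta_\beta(V,f)$ over the pairs satisfying (4.1) with $V$ *even* and $f$ *odd*.

*Duplication halves the temperature.* Let $(V,f)$ be any pair satisfying (4.1). Write two independent samples of $e^{-\beta V}$ as $s+x$ and $s-x$, and let $\mathbb E$ denote expectation over both. Put
$$V_s(x)=\frac{V(s+x)+V(s-x)}2,\qquad f_s(x)=\frac{f(s+x)-f(s-x)}2.$$
For each $s$, the pair $(V_s,f_s)$ satisfies (4.1) with the same $M$. Moreover $V_s$ is even and $f_s$ is odd.

Given $s$, the variable $x$ has density proportional to $e^{-2\beta V_s(x)}$, under which $f_s$ has mean zero. Also
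$$\mathbb E\,f_s(x)^2=\tfrac12\operatorname{Var}f,\qquad \mathbb E\,|\nabla f_s(x)|^2=\mathbb E\,\Big|\frac{\nabla f(s+x)+\nabla f(s-x)}2\Big|^2\le\langle|\nabla f|^2\rangle.$$
Conditioning on $s$, we obtain
$$\delta_\beta(V,f)\le\mathbb E\,\delta_{2\beta}(V_s,f_s)\le\sigma(2\beta).$$
In particular $\sigma(\beta)\le\sigma(2\beta)$ for every $\beta$. Hence
$$\delta_\beta(V,f)\le\sigma(2^k\beta)\qquad\text{for all }k\ge1.\tag{4.2}$$

*The low temperature limit.* By (4.2), it suffices to show that $\sigma(\beta)\le C\beta^{-1/2}$. Here and below, constants depend only on $D$ and $M$. So let $V$ be even and $f$ odd. Then $f(0)=0$, $\langle f\rangle=0$, $\nabla V(0)=0$ and $x\cdot\nabla V\ge|x|^2$.

We use integration by parts in the form
$$\beta\langle F\cdot\nabla V\rangle=\langle\operatorname{div}F\rangle.\tag{4.3}$$
The choices $F=x$ and $F=|x|x$ give
$$\beta\langle|x|^2\rangle\le D,\qquad \beta\langle|x|^3\rangle\le(D+1)\langle|x|\rangle\le(D+1)\sqrt{D/\beta}.\tag{4.4}$$

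Let $v=\nabla f(0)$ and $w=V''(0)^{-1}v$, so that $|w|\le|v|\le M$. By Taylor's formula, both $f(x)$ and $w\cdot\nabla V(x)$ equal $v\cdot x+O(|x|^2)$ on all of $\mathbb R^D$. Since $|f|\le M|x|$, it follows that
$$f^2=f\,w\cdot\nabla V+O(|x|^3).$$
Apply (4.3) with $F=fw$. Then use $|\nabla f-v|\le M|x|$, $|\nabla f|\le M$ and (4.4). This gives
$$\delta_\beta(V,f)=\big\langle w\cdot\nabla f-|\nabla f|^2\big\rangle+O\big(\beta\langle|x|^3\rangle\big)=w\cdot v-|v|^2+O(\beta^{-1/2}).$$
As $w\cdot v\le|v|^2$, the proof is complete. $\square$

*Remark.* The dimension enters only through the error term, which disappears as $k\to\infty$ in (4.2). This is why the crude bounds (4.4) lead to a gap *uniform* in $N$.

To pass to a domain, we replace its boundary by a steep convex potential.

**Lemma 2.** *Let $\Omega\subset\mathbb R^D$ be a bounded, smooth, convex domain. Let $\Phi$ be smooth, with $\Phi''\ge\kappa\mathbb I$ on $\overline\Omega$ for some $\kappa>0$. Let $\mu$ be the probability measure on $\Omega$ with density proportional to $e^{-2\Phi}$. Then*
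$$2\kappa\int\Big|f-\int f\,d\mu\Big|^2d\mu\le\int|\nabla f|^2\,d\mu,\qquad f\in W^{1,2}(\Omega).\tag{4.5}$$

*Proof.* By density, and by separating real and imaginary parts, we may take $f$ real and in $C_c^\infty(\mathbb R^D)$. The function $U=\Phi/\kappa-|x|^2/2$ is convex and Lipschitz on $\overline\Omega$. Define
$$U_j(x)=\min_{y\in\overline\Omega}\big(U(y)+j|x-y|\big),\qquad x\in\mathbb R^D,\quad j\ge1.$$
This function is $j$-Lipschitz. It is convex, being a partial minimum of a jointly convex function. It equals $U$ on $\overline\Omega$ for large $j$, and
$$U_j(x)\ge\min_{\overline\Omega}U+j\operatorname{dist}(x,\Omega).$$

Let $\rho_j$ be a smooth probability density supported in $\{|x|\le j^{-2}\}$, and set
$$V_j=|x|^2/2+\rho_j*U_j.$$
Then $V_j''\ge\mathbb I$ and $V_j'''$ is bounded. So Lemma 1 applies to $(V_j,f)$ with $\beta=2\kappa$.

Since $|\rho_j*U_j-U_j|\le1/j$, the weights $e^{-2\kappa V_j}$ converge pointwise to $e^{-2\Phi}\mathbf 1_{\overline\Omega}$. They are dominated by a fixed multiple of $e^{-\kappa|x|^2}$. Letting $j\to\infty$ gives (4.5). $\square$

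## 5. Exponential relaxation

*Proof of the Theorem.* By (2.1), the field $\psi_N^2h_\Phi$ is divergence free. By the Proposition, it is tangent to $\partial\mathbb H_0$. The divergence theorem therefore gives $\int h_\Phi\cdot\nabla F\,d\mu=0$ for every smooth $F$. Taking $F=f$ and $F=|f|^2$, we get
$$q(f,1)=0,\qquad \operatorname{Re}q(f,f)=\nu\int|\nabla f|^2\,d\mu.\tag{5.1}$$
By density, (5.1) holds for all $f\in W^{1,2}(\mathbb H_0)$. Note also that $\mathcal L1=0$, by (2.4).

Let $f$ be in the domain of $\mathcal L$, and put
$$g_t=e^{-t\mathcal L}f-\int f\,d\mu.$$
Then $g_t$ lies in the domain and $\partial_tg_t=-\mathcal Lg_t$. Its mean is initially zero, and it stays zero because $q(g_t,1)=0$. The Proposition allows us to apply Lemma 2 on $\mathbb H_0$. Together with (5.1), it gives
$$\frac d{dt}\|g_t\|_{L^2(\mu)}^2=-2\nu\int|\nabla g_t|^2\,d\mu\le-4\nu\kappa\,\|g_t\|_{L^2(\mu)}^2.$$
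Consequently,
$$\|g_t\|_{L^2(\mu)}\le e^{-2\nu\kappa t}\|g_0\|_{L^2(\mu)}\le e^{-2\nu\kappa t}\|f\|_{L^2(\mu)}.$$
The domain of $\mathcal L$ is dense, so this extends to all $f\in L^2(\mu)$. Under the unitary map $f\mapsto\psi_Nf$, taking the mean becomes $\Pi_0$, and we obtain (2.5).

Finally, if $L_NP=0$, then letting $t\to\infty$ in (2.5) shows that $P=\Pi_0P$. $\square$

*Proof of the Corollary.* The restrictions on $d$, $p$ and $|\lambda|$ served only to obtain (3.1) for negative $\lambda$. The Proposition holds without them when $\lambda\ge0$, and the preceding proof applies unchanged. $\square$

*Remark.* Outside their Theorem, the authors of [LMW] also discuss confinement to an $L^2$ ball in the focusing case with $d=1$ and $p=4,6$. The field $h_\Phi$ is tangent to $L^2$ spheres, because $\Phi(e^{i\theta}a)=\Phi(a)$.

For $p=4$ and small $|\lambda|$, the bound $\int|u|^2|v|^2\,dx\le C\|u\|_{L^2}^2\|v\|_{H^1}^2$ gives (3.1) on such a ball. The same proof then gives (2.5).

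For $p=6$ we make no claim, because convexity on an $L^2$ ball fails for large $N$. Indeed, for $u$ real and $v=1$ the Hessian form equals $4\pi-10|\lambda|\int u^4\,dx$. This tends to $-\infty$ along Dirichlet kernels rescaled to a fixed $L^2$ norm.
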